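\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Simultaneous conjugates and the Master Teapot]{Simultaneous Galois conjugates and the slices of Thurston's Master Teapot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindsey and Wu characterized the points of the Master Teapot. We characterize all finite configurations, with multiplicities, that are simultaneous limits of Galois conjugates of critically periodic growth rates. Inside the unit cylinder the criterion is one explicit family of inequalities, and the convergence can be made exponential in the period. As an application, we prove the conjecture of Lindsey and Wu that a slice can have infinitely many components in the closed unit disk: it has uncountably many at every height in $[\frac{1+\sqrt5}{2},2)$. In contrast, uncountably many heights just above $\sqrt2$ give connected slices. We also compute the local Hausdorff dimension of the slices inside the disk, and find all heights at which the slice is discontinuous.
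\end{abstract}

\maketitle

\section{Introduction}

For $\lambda\in(1,2]$, let $T_\lambda(x)=1-\lambda|x|$ be the tent map on $[-1,1]$. Call $\lambda$ \emph{periodic}, of \emph{period} $q(\lambda)$, if $0$ is periodic under $T_\lambda$ with least period $q(\lambda)$. These numbers are the growth rates greater than $1$ of critically periodic unimodal maps \cite{MT}. Thurston's \emph{Master Teapot} \cite{Th} and its \emph{slice} at height $\lambda$ are
\[
\Upsilon:=\overline{\{(z,\mu):\mu\text{ is periodic and }z\text{ is a Galois conjugate of }\mu\}},
\qquad \Xi_\lambda:=\{z:(z,\lambda)\in\Upsilon\}.
\]
We write $\D$ for the open unit disk and $S^1$ for its boundary.

Tiozzo \cite{Ti} identified the projection of $\Upsilon$, inside $\D$, with the set of zeros of power series with coefficients $\pm1$, which had been studied by Bousch \cite{B1,B2}. Bray, Davis, Lindsey and Wu \cite{BDLW} proved the Persistence Theorem: $\Xi_\lambda\cap\cD$ increases with $\lambda$. Lindsey and Wu \cite[Theorem 1]{LW} then described $\Xi_\lambda\cap\D$ as the zero set of the series attached to ``$\lambda$-suitable'' sequences. These are defined by four conditions involving the kneading sequences of all larger slopes. Since then, persistence has been extended to principal veins \cite{LTW}, and Wu \cite{Wu} has recast the slices at postcritically finite heights in terms of graph directed systems.

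These results follow one conjugate at a time. Our main theorem determines which conjugates can occur together. Three definitions are needed to state it.

\begin{definition}\label{d:occurs}
A list $z_1,\dots,z_k$ of complex numbers, possibly with repetitions, \emph{occurs at height $\lambda$} if there are periodic $\mu_n\to\lambda$ and, for all large $n$, pairwise distinct Galois conjugates $z_{1,n},\dots,z_{k,n}$ of $\mu_n$ with $z_{i,n}\to z_i$. A holomorphic function \emph{vanishes on} a list if its order at each point is at least the number of times that point is listed.
\end{definition}

Thus $\Xi_\lambda$ is the set of one-element lists that occur at height $\lambda$.

\begin{definition}
For $\lambda\in[\sqrt2,2]$, let $\cA_\lambda$ be the set of series $A(z)=\sum_{j\ge0}a_jz^j$ with $a_j=\pm1$ such that
\[
|a_0+a_1\lambda+\dots+a_{n-1}\lambda^{n-1}|\le\lambda^n\qquad\text{for all }n\ge1 .
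\]
Let $Z_\lambda$ be the set of all zeros in $\D$ of members of $\cA_\lambda$.
\end{definition}

\begin{definition}
Put $L_\lambda(s):=\lambda s-\sgn s$, where $\sgn0=0$, and $e_j:=\sgn L_\lambda^j(1)$. Define
\[
K_\lambda(t):=1-\sum_{j\ge0}e_jt^{j+1},\qquad
D_\lambda(t):=\begin{cases}(1-2t^{q(\lambda)})K_\lambda(t)&\text{if $\lambda$ is periodic,}\\ K_\lambda(t)&\text{otherwise.}\end{cases}
\]
\end{definition}

The series $K_\lambda$ is the kneading determinant of \cite{MT}, cut off after one period when $\lambda$ is periodic.

\begin{mainthm}\label{t:main}
Let $\lambda\in(1,2]$, and let $m\in\{1,2,4,\dots\}$ be determined by $\sqrt2<\lambda^m\le2$. A finite list of complex numbers occurs at height $\lambda$ if and only if
\begin{enumerate}
\item for some $A\in\cA_{\lambda^m}$, the function $A(z^m)$ vanishes on the part of the list in $\D$, and
\item the function $D_{\lambda^m}(z^{-m})$ vanishes on the part of the list outside $\cD$.
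\end{enumerate}
In that case one can choose $\mu_n$ of period $O(n)$ so that $\mu_n\to\lambda$, and $z_{i,n}\to z_i$ for each $z_i\in\D$, exponentially fast in $n$.
\end{mainthm}

For one-element lists this gives $\Xi_{\sqrt\lambda}=\{z:z^2\in\Xi_\lambda\}$, and
\begin{equation}\label{e:slice}
\Xi_\lambda=Z_\lambda\cup S^1\cup\{z:|z|>1,\ D_\lambda(1/z)=0\}\qquad(\sqrt2\le\lambda\le2).
\end{equation}

\begin{remark}
Inside $\cD$, formula \eqref{e:slice} is the main theorem of \cite{LW}, with suitability replaced by inequalities in $\lambda$ alone. Our proof uses neither that theorem nor the Persistence Theorem. It shows that every member of $\cA_\lambda$ is, up to sign, a limit of minimal polynomials (Proposition~\ref{p:realize}). There are at most $q2^q$ slopes of period $q$, so by the Borel--Cantelli lemma the exponential rate cannot be replaced by a superexponential one for almost any $\lambda$.
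\end{remark}

\begin{remark}
Outside $\cD$, formula \eqref{e:slice} agrees with \cite[Theorem 2]{LW} at nonperiodic heights and corrects it at periodic ones, where that statement omits the factor $1-2t^q$. For example, let $\phi=(1+\sqrt5)/2$. Then $\Xi_\phi\setminus\cD$ consists of $\phi$ \emph{and} the three cube roots of $2$. The extra factor is familiar from renormalization; compare the role of $\sqrt[3]{1/2}$ in \cite{ABMS}.
\end{remark}

Lindsey and Wu conjectured that $\Xi_\lambda\cap\cD$ has infinitely many components for some $\lambda\in(1,2)$ \cite[Conjecture 1.14]{LW}. By Bousch's work this set is connected for $\lambda=2$ and $\lambda=\sqrt2$. We prove the conjecture on explicit intervals, and show that it does not extend to all heights between these two.

\begin{mainthm}\label{t:comp}\
\begin{enumerate}
\item The set $\Xi_\lambda\cap\cD$ has uncountably many connected components if $\phi\le\lambda<2$. The same holds if $\lambda\in(\sqrt2,2)$ and, for some odd $p\ge3$,
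\begin{equation}\label{e:windows}
2\lambda^2-1\le(\lambda^2-2)\lambda^p<3\lambda^2-2 .
\end{equation}
\item For every $\epsilon>0$, there are uncountably many $\lambda\in(\sqrt2,\sqrt2+\epsilon)$ for which $\Xi_\lambda\cap\cD$ is connected.
\end{enumerate}
\end{mainthm}

Each $p$ in \eqref{e:windows} gives a nondegenerate interval, and these intervals tend to $\sqrt2$. So the increasing family $\Xi_\lambda\cap\cD$ breaks apart and reconnects infinitely often. We do not decide connectedness for every height in $(\sqrt2,\phi)$.

Part (1) comes from a dimension formula. Write $\dim_zX:=\lim_{\epsilon\to0}\dim_H(X\cap B(z,\epsilon))$.

\begin{mainthm}\label{t:dim}
Let $\lambda\in(\sqrt2,2]$ and $z\in\Xi_\lambda\cap\D$. Put $d=1$ if $\Xi_\lambda$ is contained in $\R$ near $z$, and $d=2$ otherwise. Then
\[
\dim_z\Xi_\lambda=\min\left\{d,\ \frac{\log\lambda}{\log(1/|z|)}\right\}.
\]
\end{mainthm}

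\begin{corollary}\label{c:height}\
\begin{enumerate}
\item In the Hausdorff metric, the map $\lambda\mapsto\Xi_\lambda$ on $(1,2]$ is discontinuous exactly at the periodic heights.
\item Persistence is strict: $\Xi_\lambda\cap\D\subsetneq\Xi_{\lambda'}\cap\D$ whenever $1<\lambda<\lambda'\le2$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{LW} it is proposed to reach the conjecture on components through an asymptotic similarity between slices and limit sets. Results on similarities of this kind appear in \cite{So,CKW,MY,Wu}. The similarity cannot hold at every point: for real $z<1$ close to $1$ the limit set is real, while the slice contains a neighborhood of $z$ (Theorem~\ref{t:annulus}). We use instead an inequality of dimensions that does hold at every point (Lemma~\ref{l:transfer}).
\end{remark}

The sections are arranged as follows.

\S\ref{s:prelim}: \textbf{Preliminaries} interprets $\cA_\lambda$ dynamically and states the results we quote.

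\S\ref{s:loops}: \textbf{Properties of loops} supplies words that can be concatenated freely.

\S\ref{s:minpoly}: \textbf{Prescribing the minimal polynomial} constructs periodic slopes from members of $\cA_\lambda$.

\S\ref{s:char}: \textbf{Characterization of simultaneous conjugates} proves Theorem~\ref{t:main} and Corollary~\ref{c:height}(1).

\S\ref{s:dim}: \textbf{Local dimension of $\Xi_\lambda$} proves Theorem~\ref{t:dim} and Corollary~\ref{c:height}(2).

\S\ref{s:comp}: \textbf{Connected components of $\Xi_\lambda$} proves Theorem~\ref{t:comp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Words and states}
Our letters are $+1$ and $-1$, written $+$ and $-$. We identify a word $W=a_0\dots a_{n-1}$, of length $|W|=n$, with the polynomial $W(z)=\sum a_jz^j$, and a sequence with its power series. Juxtaposition of words is concatenation, and $\overline W$ is $W$ with every sign changed. For series with uniformly bounded coefficients, coefficientwise convergence is the same as locally uniform convergence on $\D$.

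Fix a slope $\lambda\in[\sqrt2,2]$, and put
\[
g_\pm(s):=\frac{s\pm1}{\lambda},\qquad J:=[1-\lambda,\lambda-1],\qquad\alpha:=\frac1{1+\lambda}.
\]
Note that $\lambda-1=(\lambda^2-1)\alpha$. The \emph{states} of $W$ from $s$ are $s_0=s$ and $s_{k+1}=g_{a_k}(s_k)$. The word \emph{ends at} $g_W(s):=s_n=\lambda^{-n}(s+W(\lambda))$. A word or sequence is \emph{allowed from $s$} if all its states lie in $[-1,1]$. Thus $\cA_\lambda$ is the compact set of sequences allowed from $0$, and $\cA_2$ contains every sequence.

The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] From $s\in[-1,1]$, the letter $+$ is allowed iff $s\le\lambda-1$, and $-$ is allowed iff $s\ge1-\lambda$. Both are allowed iff $s\in J$. Also, $W$ is allowed from $s$ iff $\overline W$ is allowed from $-s$.
\item[(F2)] If $|s_k|\le1$, then $a_ks_{k+1}\ge0$ and $|s_k|=|1-\lambda|s_{k+1}||$. If moreover $s_{k+1}\ne0$, then $a_k=\sgn s_{k+1}$ and $s_k=L_\lambda(s_{k+1})$. An allowed word can always be continued by the opposite of its last letter.
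\item[(F3)] The states of $+-+-\cdots$ from $s$ are $s_k=(-1)^{k+1}\alpha+(s+\alpha)\lambda^{-k}$.
\end{enumerate}

A \emph{loop} is a word $W$ that is allowed from every point of $J$ and satisfies $g_W(J)\subset J$. Let $\cL_n$ be the set of loops of length $n$. Concatenations of loops are loops. We call $+-$ and $-+$ the \emph{pairs}. They are loops, since $g_{+-}(J)=[2(1-\lambda)/\lambda^2,0]$.

If $\lambda>\sqrt2$, then $\pm\alpha$ are interior to $J$. By (F1)--(F3), there is then an integer $h$ with the following property.
\begin{enumerate}
\item[(F4)] Every alternating word of length at least $h$ is a loop, and every allowed word can be continued by $h$ letters so as to end in $J$.
\end{enumerate}
One $h$ serves for all $\lambda$ in a compact subset of $(\sqrt2,2]$.

\begin{lemma}\label{l:pairs}
Suppose $\lambda^n(\lambda^2-2)<1$. A word of length $n$ that is allowed from $0$ is a concatenation of pairs if $n$ is even, and ends outside $J$ if $n$ is odd. In particular,
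\[
\cA_{\sqrt2}=\{(1-z)B(z^2):B\in\cA_2\}.
\]
\end{lemma}

\begin{proof}
A pair acts by $s\mapsto(s\pm(\lambda-1))/\lambda^2$. So after $j$ pairs, $|s_{2j}|\le\alpha(1-\lambda^{-2j})$. If $2j+1\le n$, it follows that
\[
|s_{2j+1}|\ge\alpha(1+\lambda^{-2j-1})>\alpha(\lambda^2-1)=\lambda-1 .
\]
This state is outside $J$, so the next letter must complete a pair.
\end{proof}

\subsection{Periodic slopes}
We have $|L_\lambda^j(1)|=|T_\lambda^{j+1}(0)|$ up to the first time that these vanish. If $\lambda$ has period $q$, define the word $M_\lambda:=e_{q-2}\dots e_1e_0\,-$. Its states from $0$ are $0=L_\lambda^{q-1}(1),\dots,L_\lambda(1),1,0$. Hence
\begin{equation}\label{e:M}
M_\lambda(\lambda)=0,\qquad \frac{M_\lambda(z)}{1-z^q}\in\cA_\lambda,\qquad M_\lambda(z)=-z^{q-1}K_\lambda(1/z).
\end{equation}
The roots of $M_\lambda$ are algebraic units, so $\sqrt2$ and $2$ are not periodic. Conversely, if a word of length $p\ge1$ is allowed from $0$ and ends at $0$, then $T_\lambda^p(0)=0$ by (F2).

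For $1<\lambda\le\sqrt2$ and $|y|\le1$ one has the renormalization identity $T_\lambda^2((1-\lambda)y)=(1-\lambda)T_{\lambda^2}(y)$. So $\lambda$ is periodic iff $\lambda^2$ is, and then $q(\lambda)\le2q(\lambda^2)$. Direct calculation gives
\begin{equation}\label{e:D2}
D_2(t)=\frac{1-2t}{1-t},\qquad D_{\sqrt2}(t)=(1-t)D_2(t^2).
\end{equation}

\subsection{Quoted results}

\begin{theorem}[Bousch \cite{B1}; see also \cite{Ti}]\label{t:annulus}
There is $r_0\in(0,1)$ such that $Z_2$ contains the annulus $r_0^2\le|z|<1$.
\end{theorem}

Since pairs are loops, $Z_\lambda$ contains the annulus $r_0\le|z|<1$ for every $\lambda\in[\sqrt2,2]$.

For a nonempty set $\cW$ of words of length $N$, let $\Lambda_\cW(z):=\{B(z):B\in\cW^{\mathbb N}\}$. This is the attractor of the maps $x\mapsto W(z)+z^Nx$, $W\in\cW$.

\begin{theorem}[Hochman; Shmerkin--Solomyak]\label{t:hochman}
There is a set $E\subset\D$ of Hausdorff dimension zero such that, for $z\in\D\setminus E$ and all $N$ and $\cW$,
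\[
\dim_H\Lambda_\cW(z)=\min\left\{d,\frac{\log\#\cW}{N\log(1/|z|)}\right\},
\]
with $d=1$ if $z\in\R$ and with $d=2$ if $z^N\notin\R$.
\end{theorem}

Here $E$ is the set of $z$ at which $\min\{|W(z)-W'(z)|:W\ne W',\ |W|=|W'|=n\}$ decays superexponentially in $n$. It has dimension zero by \cite[Proposition 3.2]{SS}. The minimum is nonincreasing in $n$, so for $z\notin E$ it does not decay superexponentially along the multiples of $N$ either. The formula is then \cite[Corollary 1.2]{H1} for $d=1$, and \cite[Theorem 1.5]{H2}, in the form of \cite[Theorem 3.1]{SS}, for $d=2$.

\section{Properties of loops}\label{s:loops}

In this section $\lambda\in(\sqrt2,2]$. The two lemmas are versions of standard facts: the tent map has entropy $\log\lambda$ \cite{MS}, and it expands every interval over its core. We prove them in the forms we need.

The points from which $W$ is allowed form a closed interval $I_W$, possibly empty. Call $W$ \emph{thick} if $I_W$ has positive length. Put $H_+=[0,1]$ and $H_-=[-1,0]$. For a letter $b$,
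\[
I_{bW}=g_b^{-1}(I_W\cap H_b),\qquad g_b^{-1}(0)=-b,\qquad J\subset g_b^{-1}(H_b)\subset[-1,1].
\]

\begin{lemma}\label{l:count}
There are $O(\lambda^n)$ thick words of length $n$, and $(\#\cL_n)^{1/n}\to\lambda$.
\end{lemma}

\begin{proof}
Among words of length $n$, let $\tau_n$ count the thick ones and let $u_n$ count those with $I_W\supset J$. By (F2), all but finitely many points of $[-1,1]$ lie in $g_W(I_W)$ for exactly one word of length $n$. So the lengths of the $I_W$ sum to $2\lambda^n$. This gives $\tau_n\ge\lambda^n$ and $u_n=O(\lambda^n)$.

If $0$ is not interior to $I_W$, at most one word $bW$ is thick. Suppose that more than two of the four words $b'bW$ are thick. Then $0\in I_W$, and $0\in I_{bW}$ for some $b$. Hence $I_{bW}\supset H_{-b}$, and $I_{b'bW}\supset J$ for $b'=-b$. Therefore
\[
\tau_{n+2}\le2\tau_n+2u_{n+2}.
\]
For any $\rho>\sqrt2$, this shows that $u_n=O(\rho^n)$ implies $\tau_n=O(\rho^n)$. So $\tau_n=O(\lambda^n)$ and $\limsup u_n^{1/n}=\lambda$.

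Appending $h$ alternating letters gives $u_n\le\#\cL_{n+h}\le u_{n+h}$. Finally, $\#\cL_n$ is supermultiplicative and is positive for $n\ge h$, so its $n$th root converges.
\end{proof}

\begin{lemma}\label{l:target}
Let $I\subset[-1,1]$ be a closed interval of length $\delta>0$. There is a word $X$, allowed from every point of $J$, with $g_X(J)\subset I$ and $|X|\le C\log(4/\delta)$. The constant $C$ is uniform on compact sets of slopes in $(\sqrt2,2]$.
\end{lemma}

\begin{proof}
Put $I_0=I$. Choose $b_k$ so that $I_k\cap H_{b_k}$ is as long as possible, and let $I_{k+1}=g_{b_k}^{-1}(I_k\cap H_{b_k})$. The word $b_{k-1}\dots b_0$ is allowed from every point of $I_k$ and maps $I_k$ into $I$. If $0$ lies in both $I_k$ and $I_{k+1}$, then $I_{k+1}\supset H_{-b_k}$, so $I_{k+2}\supset J$ and we are done. Otherwise $I_{k+2}$ is at least $\lambda^2/2$ times as long as $I_k$. All these lengths are at most $2$, so the first case arises within $O(\log(4/\delta))$ steps.
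\end{proof}

\section{Prescribing the minimal polynomial}\label{s:minpoly}

We now vary the slope. For a fixed word, let $s_k(\mu)$ denote its states from $0$ at slope $\mu$.

\begin{lemma}\label{l:trans}
Let $\mu\in(\sqrt2,2]$. If $|s_k(\mu)|\le1$ for $k<n$ and $s_n(\mu)\ge1$, then $s_n'(\mu)\le-(\mu^2-2)/4$.
\end{lemma}

\begin{proof}
Differentiating $\mu s_{k+1}=s_k+a_k$ gives $-\mu s_n'=\sum_{j=0}^n\mu^{-j}s_{n-j}$. By (F2), for $1\le k\le n$,
\[
s_k+s_{k-1}/\mu=a_{k-1}(2|s_k|-1/\mu).
\]
This is at least $2-1/\mu$ for $k=n$, and has modulus at most $2-1/\mu$ for $k<n$. Group the terms of the sum in twos, starting from $s_n$. If a term is left over, it is $s_0=0$. We obtain
\[
-s_n'\ge\frac1\mu\Bigl(2-\frac1\mu\Bigr)\Bigl(1-\sum_{i\ge1}\mu^{-2i}\Bigr)=\frac{2\mu-1}{\mu^2-1}\cdot\frac{\mu^2-2}{\mu^2}\ge\frac{\mu^2-2}{4}.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:mono}
Let $\sqrt2\le\lambda<\mu\le2$. If a word is allowed from $0$ at slope $\lambda$, then all its states from $0$ at slope $\mu$ lie in $(-1,1)$.
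\end{corollary}

\begin{proof}
Use induction on the index $n$ of the state, for all $\mu$ at once. By Lemma~\ref{l:trans} and symmetry, $|s_n|$ has negative derivative at every point of $(\lambda,2]$ where $|s_n|\ge1$. Since $|s_n(\lambda)|\le1$, there is no such point.
\end{proof}

The next proposition is the heart of Theorem~\ref{t:main}. Its use of Eisenstein's criterion follows \cite{Ti,BDLW}.

\begin{proposition}\label{p:realize}
Let $\lambda\in(\sqrt2,2]$. There is a constant $C$ such that, for every $A\in\cA_\lambda$ and $n\ge1$, some periodic $\mu\in(\sqrt2,2)$ has the following properties.
\begin{enumerate}
\item $|\mu-\lambda|\le C2^{-n}$, and $\mu\ge\lambda$ if $\lambda\le2-2^{-n}$.
\item $n<q(\mu)\le Cn$, and $M_\mu$ begins with the first $n$ letters of $A$.
\item $M_\mu(z^m)$ is irreducible over $\mathbb Q$ for every $m\in\{1,2,4,\dots\}$.
\end{enumerate}
\end{proposition}

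\begin{proof}
Let $P$ consist of the first $n$ letters of $A$. Put $\delta=2^{-n}$ and $\lambda_*=\min\{\lambda,2-\delta\}$. These slopes $\lambda_*$ stay in a compact subset of $(\sqrt2,2]$. At slope $2-\delta$, every word of length $n$ is allowed from $0$, because $\sum_{j=1}^n(2-\delta)^{-j}\le1$. So $P$ is allowed from $0$ at slope $\lambda_*$.

Work at slope $\lambda_*$. By (F4), choose $Y$ of bounded length so that $PY$ is allowed from $0$ and ends in $J$. Also choose a loop $Q=+-+\dots-+$ of bounded odd length, so that $Q(1)=1$. Let $X$ be given by Lemma~\ref{l:target} for the interval $[\lambda_*-1,\lambda_*-1+\delta]$. Set
\[
W:=P\,Y\,Q^j\,(+-)^i\,X\,+,\qquad M:=W\,- .
\]
Choose $j\in\{0,1,2,3\}$ so that $M(1)\equiv2\pmod4$; this does not depend on $i$. Then $|M|$ is even. Choose the least $i\ge0$ for which $p:=|M|$ is a power of $2$. We have $n<p=O(n)$.

At slope $\lambda_*$, the last state of $W$ from $0$ lies in $[1,1+\delta]$ and the earlier ones lie in $[-1,1]$. By Corollary~\ref{c:mono}, the earlier ones stay in $[-1,1]$ as the slope increases. At slope $2$ the last state is less than $1$. Let $\mu\ge\lambda_*$ be the first slope at which it equals $1$. Lemma~\ref{l:trans} gives $\mu-\lambda_*\le4\delta/(\lambda_*^2-2)$, which proves (1). At slope $\mu$, the word $M$ is allowed from $0$ and ends at $0$. So $M(\mu)=0$, and $\mu$ is periodic with $q(\mu)\le p$.

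Modulo $2$ we have $M(z+1)\equiv((z+1)^p-1)/z\equiv z^{p-1}$. Since $M(1)\equiv2\pmod4$, the polynomial $M(z+1)$ is Eisenstein at $2$, so $M$ is irreducible. It divides $M_\mu$, whose degree is at most $p-1$, and both have leading coefficient $-1$. Hence $M=M_\mu$, proving (2).

For (3) it suffices that $x^m-\mu$ be irreducible over $\mathbb Q(\mu)$. This field is real and $\mu>0$, so by Capelli's theorem \cite[VI, Theorem 9.1]{La} we need only show that $\mu$ is not a square in it. Suppose $\mu=\beta^2$ with $\beta\in\mathbb Q(\mu)$, and let $\chi\in\mathbb Z[x]$ be the minimal polynomial of $\beta$. Taking norms in $\mu-1=(\beta-1)(\beta+1)$ gives $M(1)=\pm\chi(1)\chi(-1)$. The two factors have the same parity, which contradicts $M(1)\equiv2\pmod4$.
\end{proof}

\section{Characterization of simultaneous conjugates}\label{s:char}

The conjugates outside the disk are controlled by the one-sided limits of the kneading determinant.

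\begin{lemma}\label{l:knead}
Let $\mu\to\lambda$ within $[\sqrt2,2]$, with $\mu\ne\lambda$. If $\lambda$ is not periodic, then $K_\mu$ and $D_\mu$ both tend to $D_\lambda$. If $\lambda$ has period $q$, then both tend to
\[
\frac{K_\lambda(t)}{1-t^q}\quad\text{as }\mu\uparrow\lambda,\qquad\text{and to}\qquad\frac{D_\lambda(t)}{1-t^q}\quad\text{as }\mu\downarrow\lambda .
\]
\end{lemma}

\begin{proof}
It suffices to treat $K_\mu$. Indeed, the stated limits have no zero coefficient, so convergence of $K_\mu$ forces $q(\mu)\to\infty$ along periodic $\mu$.

If $\lambda$ is not periodic, each sign $e_j$ is constant near $\lambda$, and we are done. Suppose $\lambda$ has period $q$. Let $x=\mu^{-q}M_\lambda(\mu)$ be the last state of $M_\lambda$ from $0$ at slope $\mu$. Lemma~\ref{l:trans}, applied to the preceding state, shows that $x$ has the sign of $\lambda-\mu$ when $\mu$ is near $\lambda$.

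For such $\mu$ and small $y\ne0$, the signs of $y,L_\mu(y),\dots,L_\mu^{q-1}(y)$ are the coefficients of $(\sgn y)K_\lambda$, and
\[
L_\mu^q(y)=\mu^q(y+x\sgn y).
\]
Put $y_i=L_\mu^{iq-1}(1)$, so that $y_1=-\mu^qx$. Fix $i$ and take $\mu$ close enough to $\lambda$. If $x>0$, the recursion shows that $y_1,\dots,y_i$ are small and negative. If $x<0$, they are small and at least $2|x|$, since $\mu^q\ge2$. The block of $q$ coefficients of $K_\mu$ that starts at $t^{iq}$ is $-(\sgn y_i)K_\lambda$. So the two limits are $K_\lambda(t)(1+t^q+t^{2q}+\cdots)$ and $K_\lambda(t)(1-t^q-t^{2q}-\cdots)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose the list occurs at height $\lambda$, with $\mu_n$ as in Definition~\ref{d:occurs}. Assume first that $\nu_n:=\mu_n^m$ lies in $(\sqrt2,2]$ along a subsequence. Then $\nu_n$ is periodic, and every conjugate of $\mu_n$ is a root of $M_{\nu_n}(z^m)$.

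By \eqref{e:M}, the series $M_{\nu_n}(z)/(1-z^{q(\nu_n)})$ belongs to $\cA_{\nu_n}$. A subsequence of these series converges, and the limit $A$ belongs to $\cA_{\lambda^m}$ because the defining inequalities are closed. Hurwitz's theorem gives (1). The conjugates are also zeros of $K_{\nu_n}(z^{-m})$. Along a further subsequence, $K_{\nu_n}$ either equals $K_{\lambda^m}$ or tends to one of the limits in Lemma~\ref{l:knead}. In each case the limit divides $D_{\lambda^m}$ as a holomorphic function on $\D$. Hurwitz's theorem gives (2).

If there is no such subsequence, then $\lambda^m=2$, $m\ge2$, and $\mu_n^{m/2}$ tends to $\sqrt2$ from above. We run the same argument with $m/2$ in place of $m$. Lemma~\ref{l:pairs} and \eqref{e:D2} turn its conclusions into (1) and (2). They also show that the theorem implies \eqref{e:slice} at $\lambda=\sqrt2$.

Conversely, assume (1) and (2). Apply Proposition~\ref{p:realize} to $\lambda^m$ and $A$ to get periodic slopes $\nu_n$, and put $\mu_n=\nu_n^{1/m}$. Then $\mu_n$ is periodic of period $O(n)$, and $|\mu_n-\lambda|=O(2^{-n})$. Its conjugates are exactly the roots of $M_{\nu_n}(z^m)$, and these are simple. Let $w$ be a point that is listed $\kappa$ times. We must find $\kappa$ roots tending to $w$.

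\emph{Case 1: $|w|<1$.} Fix $r\in(|w|,1)$. Near $w$ we have $M_{\nu_n}(z^m)-A(z^m)=O(r^n)$. Let $\kappa'\ge\kappa$ be the order of $A(z^m)$ at $w$. Rouch\'e's theorem gives $\kappa'$ roots within $O(r^{n/\kappa'})$ of $w$.

\emph{Case 2: $|w|>1$.} Since $q(\nu_n)\to\infty$, we have $\nu_n\ne\lambda^m$ for large $n$. If $\lambda^m$ is periodic, then $\lambda^m<2$, and so $\nu_n>\lambda^m$ for large $n$. Thus $K_{\nu_n}\to D_{\lambda^m}$ by Lemma~\ref{l:knead}. Now use \eqref{e:M} and Hurwitz's theorem.

\emph{Case 3: $|w|=1$.} The polynomials $M_{\nu_n}$ have coefficients $\pm1$ and degrees tending to infinity. The arguments of their roots equidistribute by the Erd\H{o}s--Tur\'an theorem \cite{ET}. By Jensen's formula, only boundedly many roots lie outside a given neighborhood of $S^1$. So the number of roots of $M_{\nu_n}(z^m)$ in any neighborhood of $w$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:height}(1)]
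Since $\Xi_{\sqrt\lambda}$ is the preimage of $\Xi_\lambda$ under squaring, it suffices to consider the restriction to $[\sqrt2,2]$, where \eqref{e:slice} holds. The slices are upper semicontinuous because $\Upsilon$ is compact.

Suppose $\lambda$ is not periodic. No state of a sequence $A\in\cA_\lambda$ equals $\pm1$, for one more letter would lead back to $0$. So each prefix of $A$ is allowed from $0$ at all nearby slopes $\mu$, and extends to a member of $\cA_\mu$. Also $D_\mu\to D_\lambda$. Hurwitz's theorem gives lower semicontinuity at $\lambda$.

If $\lambda$ has period $q$, then $2^{1/q}\in\Xi_\lambda$. This number is not a unit, so $K_\lambda(2^{-1/q})\ne0$. By Lemma~\ref{l:knead}, it stays at a positive distance from $\Xi_\mu$ as $\mu\uparrow\lambda$.
\end{proof}

\section{Local dimension of $\Xi_\lambda$}\label{s:dim}

Fix $\lambda\in(\sqrt2,2]$. By \eqref{e:slice}, $\Xi_\lambda\cap\D=Z_\lambda$.

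\begin{lemma}\label{l:upper}
For $0<r<1$, we have $\dim_H(Z_\lambda\cap B(0,r))\le\log\lambda/\log(1/r)$.
\end{lemma}

\begin{proof}
For every $\mu>\lambda$, the members of $\cA_\lambda$ have $O(\mu^n)$ prefixes of length $n$. This is trivial if $\mu\ge2$. Otherwise the prefixes are thick at slope $\mu$ by Corollary~\ref{c:mono}, and Lemma~\ref{l:count} applies.

Let $A\in\cA_\lambda$ have a zero $w\in B(0,r)$ of order $\kappa$. Choose a disk $U$ with rational center and radius, $w\in U\subset B(0,r)$, and a prefix $P$ of $A$, such that
\[
|B^{(\kappa)}(z)-A^{(\kappa)}(w)|\le c:=\tfrac12|A^{(\kappa)}(w)|
\]
for all $z\in U$ and all sequences $B$ that begin with $P$. For these $B$ we have $|B^{(\kappa-1)}(z)-B^{(\kappa-1)}(z')|\ge c|z-z'|$ on $U$.

Let $S$ be the set of zeros in $U$ of $B^{(\kappa-1)}$, as $B$ ranges over the members of $\cA_\lambda$ that begin with $P$. It contains $w$. Sequences that share $n$ initial letters contribute points within $O(n^\kappa r^n)$ of each other. Hence $\dim_HS\le\log\lambda/\log(1/r)$. There are only countably many triples $(\kappa,U,P)$, so the lemma follows.
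\end{proof}

\begin{lemma}\label{l:transfer}
If $w\in Z_\lambda$ and $\emptyset\ne\cW\subset\cL_N$, then $\dim_wZ_\lambda\ge\dim_H\Lambda_\cW(w)$.
\end{lemma}

\begin{proof}
Let $0<\sigma<\dim_H\Lambda_\cW(w)$ and $r=|w|$. For $k\ge1$ put $\ell=kN$ and $\eta=r^\ell/(1-r)$. Take a maximal set $\cV\subset\cW^k$ whose values at $w$ are pairwise at least $3\eta$ apart. Then $\Lambda_\cW(w)$ is covered by $\#\cV$ disks of radius $4\eta$. Its $\sigma$-dimensional Hausdorff measure is infinite, so we can fix $k$ with $\#\cV\,r^{\sigma\ell}>1$. Fix $\rho<r$ with $\#\cV\,\rho^{\sigma\ell}\ge1$.

Let $U$ be a disk about $w$, with closure in $\D$, so small that
\[
|z|\ge\rho\quad\text{and}\quad|V(z)-V'(z)|-\frac{2|z|^\ell}{1-|z|}\ge\frac\eta2
\]
for $z\in U$ and distinct $V,V'\in\cV$. If $B,B'\in\cV^{\mathbb N}$ share exactly $j$ initial blocks, then $|B(z)-B'(z)|\ge\frac\eta2\rho^{j\ell}$ on $U$.

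Take a long prefix of a member of $\cA_\lambda$ that vanishes at $w$. By (F4), extend it to a word $P$ that is allowed from $0$ and ends in $J$. By Rouch\'e's theorem, we may assume that every sequence beginning with $P$ has a zero in $U$. For $B\in\cV^{\mathbb N}$, the concatenation $PB$ lies in $\cA_\lambda$. Choose a zero $\zeta(B)\in U\cap Z_\lambda$ of it. Our series are uniformly Lipschitz on $U$, so for $B,B'$ as above and $\zeta'=\zeta(B')$,
\[
|\zeta(B)-\zeta'|\ge c\,|(PB)(\zeta')|=c\,|\zeta'|^{|P|}\,|B(\zeta')-B'(\zeta')|\ge c'\rho^{j\ell}.
\]

Consider a set of diameter $\delta$, where $c'\rho^{j\ell}\le\delta<c'\rho^{(j-1)\ell}$ and $j\ge1$. Its preimage under $\zeta$ lies in a single cylinder of $j$ blocks. That cylinder has uniform product measure $(\#\cV)^{-j}\le(\delta/c')^\sigma$. Summing over any fine cover of $U\cap Z_\lambda$ gives $\dim_H(U\cap Z_\lambda)\ge\sigma$. As $U$ can be taken arbitrarily small, the lemma follows.
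\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Lemma~\ref{l:upper} gives the upper bound. For the lower bound, first let $\cW$ consist of the two pairs. For $w\in Z_\lambda$, the self-similar set $\Lambda_\cW(w)$ is not a single point, so it has positive dimension. By Lemma~\ref{l:transfer}, $\dim_wZ_\lambda>0$ at every $w\in Z_\lambda$. Since $\dim_HE=0$, the set $Z_\lambda\setminus E$ is dense in $Z_\lambda$.

Suppose that $z\notin\R$ or that $d=1$. Take $N$ large. If $z\notin\R$, we also require $z^N\notin\R$, which holds for at least one of any two consecutive integers. Let $w\to z$ within $Z_\lambda\setminus E$. Eventually $w^N\notin\R$ in the first case, and $w\in\R$ in the second. Lemma~\ref{l:transfer} and Theorem~\ref{t:hochman} give
\[
\dim_zZ_\lambda\ge\limsup_{w\to z}\dim_wZ_\lambda\ge\min\left\{d,\frac{\log\#\cL_N}{N\log(1/|z|)}\right\}.
\]
Now let $N\to\infty$ and use Lemma~\ref{l:count}. In the remaining case $z$ is real and is a limit of nonreal points of $Z_\lambda$, and the bound at those points passes to the limit.
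\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:height}(2)]
The inclusion is the Persistence Theorem \cite{BDLW}. For strictness, we may shrink the interval $[\lambda,\lambda']$ and square repeatedly, and so assume that both heights lie in $(\sqrt2,2]$. The series $(1-z)(1+2z^2)/(1+z^2)$ is a concatenation of pairs, so $i/\sqrt2$ belongs to both slices. The local dimensions there are $2\log_2\lambda$ and $2\log_2\lambda'$, which differ.
\end{proof}

\section{Connected components of $\Xi_\lambda$}\label{s:comp}

\subsection{Disconnected slices}

\begin{proof}[Proof of Theorem~\ref{t:comp}(1)]
It suffices to find a point of $Z_\lambda$ in some disk $B(0,r)$ with $r<1/\lambda$. Indeed, $S=Z_\lambda\cap B(0,r)$ then has dimension in $(0,1)$, by Theorem~\ref{t:dim} and Lemma~\ref{l:upper}. So $S$ is uncountable. For $w\in S$, the distances from $w$ to points of $S$ form a null set, so there are arbitrarily small circles about $w$ that miss $\Xi_\lambda$. Hence every point of $S$ is a component.

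Suppose $\phi\le\lambda<2$. The word $++$ is allowed from $0$, since $1+\lambda\le\lambda^2$. By (F2), the sequence $++-+-\cdots=(1+2z)/(1+z)$ lies in $\cA_\lambda$. It vanishes at $-1/2$, and $1/2<1/\lambda$.

Now assume \eqref{e:windows}. Let $A$ be the sequence that starts with $-$ and alternates, except that $a_n=a_{n-1}$ for $n=2,p,2p,3p,\dots$. As $p$ is odd, each repeated letter is $+$. Thus
\[
(1+z)A(z)=\sum_jc_jz^j=-1+2z^2+\frac{2z^p}{1-z^p}.
\]
To see that $A\in\cA_\lambda$, by (F2) we need only check that $s_{n+1}\le1$ at the exceptional indices $n$. Put $R_n=\sum_{j\le n}c_j\lambda^{j-n}$. When $a_n=+$ we have $(1+\lambda)s_{n+1}=1+R_n/\lambda$, so the condition is $R_n\le\lambda^2$. Now $R_2=2-\lambda^{-2}<\lambda^2$, and
\[
R_p=2+(2\lambda^2-1)\lambda^{-p}\le\lambda^2
\]
by the first inequality in \eqref{e:windows}. If $R_{jp}\le\lambda^2$, then $R_{(j+1)p}=2+R_{jp}\lambda^{-p}\le R_p$. So $A\in\cA_\lambda$.

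Finally, $(1+z)A(z)$ equals $-1$ at $z=0$. At $z=1/\lambda$ it equals $\frac2{\lambda^p-1}-\frac{\lambda^2-2}{\lambda^2}$, which is positive by the second inequality in \eqref{e:windows}. So $A$ has a zero in $(0,1/\lambda)$.
\end{proof}

\subsection{Connected slices}

Call a nonperiodic slope $\lambda$ \emph{rotational} if $L_\lambda^j(1)\ge1-2/\lambda$ for all $j\ge0$. We obtain such slopes from Sturmian itineraries. The series used below is classical in the theory of contracted rotations; see \cite{LN}.

\begin{lemma}\label{l:sturm}
For every $\lambda_1\in(\sqrt2,2]$, the interval $(\sqrt2,\lambda_1)$ contains uncountably many rotational slopes.
\end{lemma}

\begin{proof}
For $\omega\in[\frac12,1)$ and $\theta\in\R$, put
\[
\psi(\theta)=\psi_{\omega,\lambda}(\theta):=2\Bigl(1-\frac1\lambda\Bigr)\sum_{j\ge1}\lfloor\theta+j\omega\rfloor\lambda^{-j}-\frac1{\lambda-1}.
\]
With braces denoting the fractional part, we have
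\begin{equation}\label{e:psi}
\psi(\theta+1)=\psi(\theta)+2/\lambda,\qquad\lambda\psi(\theta)=2\lfloor\theta+\omega\rfloor-1+\psi(\{\theta+\omega\}).
\end{equation}
The number $\psi_{\omega,\lambda}(1)$ is continuous in $\lambda$, and is strictly increasing and right-continuous in $\omega$. At $\omega=\frac12$ it equals $(\lambda+2)/(\lambda^2+\lambda)$, which is $1$ at $\sqrt2$ and less than $1$ at $\lambda_1$. So for each irrational $\omega>\frac12$ close to $\frac12$, some $\lambda\in(\sqrt2,\lambda_1)$ satisfies $\psi_{\omega,\lambda}(1)=1$. Different $\omega$ give different $\lambda$.

For such $\omega$ and $\lambda$, the function $\psi$ is strictly increasing, so it maps $[0,1)$ into $[1-2/\lambda,1)\subset(-1,1)$. By \eqref{e:psi}, for $\theta\in[0,1]$ the number $\psi(\theta)$ is nonzero and has sign $2\lfloor\theta+\omega\rfloor-1$. Hence $L_\lambda(\psi(\theta))=\psi(\{\theta+\omega\})$. So the orbit of $1=\psi(1)$ avoids $0$ and stays in $[1-2/\lambda,1]$.
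\end{proof}

\begin{lemma}\label{l:free}
Let $\lambda>\sqrt2$ be rotational, with $\lambda^N(\lambda^2-2)<1$. Suppose a word or sequence is allowed from $0$ and does not begin with $N$ alternating letters. Then it is allowed from every point of $J$.
\end{lemma}

\begin{proof}
Let $W$ be a word with $0\in I_W$ and $J\not\subset I_W$. We show that $W$ begins with $N$ alternating letters. Replacing $W$ by $\overline W$ if necessary, we may assume that the right endpoint $s$ of $I_W$ lies in $[0,\lambda-1)$. The states are increasing functions of the starting point, so some state $s_n$ of $W$ from $s$ equals $1$. The orbit of $1$ avoids $0$, so (F2) gives $s_k=L_\lambda^{n-k}(1)\ge1-2/\lambda$ for $k\le n$.

Let $k<n$. If $s_k<\lambda-1$, then $a_k=+$, for otherwise $s_{k+1}<1-2/\lambda$. If $s_k>\lambda-1$, then $a_k=-$ by (F1).

Suppose that $k<N$, that $k\le n$, and that the first $k$ letters are $+-+\cdots$. By (F3),
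\[
s_k\le s<\lambda-1\quad(k\text{ even}),\qquad \lambda-1<\alpha(1+\lambda^{-k})\le s_k\le\frac{s+1}{\lambda}<1\quad(k\text{ odd}).
\]
In both cases $s_k\ne1$, so $k<n$, and $a_k$ continues the alternation. The lemma follows by induction on $k$.
\end{proof}

The final argument adapts Bousch's proof of connectedness for $\lambda=2$ \cite{B2}. He links the two continuations of a word $P$ of length $n$ by the series $P(z)/(1\pm z^n)$. One of these may fail to be allowed, so we use a different multiple of $P$, whose additional zeros lie in the annulus of Theorem~\ref{t:annulus}.

\begin{proof}[Proof of Theorem~\ref{t:comp}(2)]
Fix $N$ with $2r_0^N<1-r_0$. If a sequence $A$ begins with $N$ alternating letters and $|z|=r\le r_0$, then
\begin{equation}\label{e:nozero}
|A(z)|\ge\frac{1-r^N}{1+r}-\frac{r^N}{1-r}=\frac{1-r-2r^N}{1-r^2}>0 .
\end{equation}
By Lemma~\ref{l:sturm}, it suffices to show that $\Xi_\lambda\cap\cD$ is connected whenever $\lambda>\sqrt2$ is rotational and $\lambda^N(\lambda^2-2)<1$.

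This set contains the connected annulus $r_0\le|z|\le1$. Let $F$ be a relatively open and closed subset that misses the annulus. We must show that $F$ is empty. For $A\in\cA_\lambda$, let $\nu(A)$ be the number of zeros of $A$ in $F$, counted with multiplicity. The compact set $F$ has a compact neighborhood in $\D$ that contains no other point of $Z_\lambda$. So $\nu$ is locally constant, by Hurwitz's theorem. As $\cA_\lambda$ is compact, $\nu$ depends on only finitely many letters.

We claim that if $\nu$ depends only on the first $n+1$ letters, then it depends only on the first $n$. Let $P$ be a word of length $n$ such that $P+$ and $P-$ are both allowed from $0$. Then $x:=g_P(0)\in J$. We need two members of $\cA_\lambda$ with the same value of $\nu$, one beginning with $P+$ and the other with $P-$.

\emph{Case 1: $n=0$.} Use any $A\in\cA_\lambda$ and $\overline A$.

\emph{Case 2: $0<n<N$.} By Lemma~\ref{l:pairs}, $P$ is a concatenation of pairs. Hence so are $P(z)/(1-z^n)$ and $P(z)/(1+z^n)$. These lie in $\cA_\lambda$ and have the same zeros in $\D$.

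\emph{Case 3: $P$ begins with $N$ alternating letters.} By \eqref{e:nozero}, $\nu=0$ on every continuation of $P$.

\emph{Case 4: $n\ge N$, and $P$ does not begin with $N$ alternating letters.} By Lemma~\ref{l:free}, both $P$ and $\overline P$ are allowed from every point of $J$. Let $B=P\overline PP\overline P\cdots$. Starting from $0$, its state after $i$ blocks is $(-1)^{i-1}x\sum_{j<i}(-\lambda^{-n})^j$. This has modulus at most $|x|$, so it lies in $J$. Hence $B\in\cA_\lambda$. By Lemma~\ref{l:free} again, $B$ is allowed from $x$, so $PB\in\cA_\lambda$. The sequences $B$ and $PB$ continue $P$ by opposite letters, and
\[
B(z)=\frac{P(z)}{1+z^n},\qquad(PB)(z)=\frac{P(z)(1+2z^n)}{1+z^n}.
\]
The zeros of $1+2z^n$ have modulus $2^{-1/n}>r_0$, so they are not in $F$. Thus $\nu(B)=\nu(PB)$.

This proves the claim, so $\nu$ is constant. It vanishes on the alternating sequence, and hence on all of $\cA_\lambda$. Since $F\subset Z_\lambda$, the set $F$ is empty.
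\end{proof}

\end{document}
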